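\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\FF}{{\mathbb F}_2}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\rank}{rank}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\begin{document}
\title{Splitting graph states with few ancillas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two graphs on the same vertex set are $k$-perturbations of each other if both are vertex-minors of a graph with at most $k$ additional vertices. The ancilla integrity problem, which comes from the clustering of quantum graph states, asks for a $k$-perturbation of a given graph whose largest component is as small as possible. A polynomial time algorithm was known for $k=1$. We solve the problem in time $2^{O(k^2)}n^{O(k)}$ for every $k$, and we show that the linear exponent is optimal under the Exponential Time Hypothesis.

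The algorithm is based on a description, of size $2^{O(k^2)}n^{O(k)}$, of all vertex partitions that a perturbation can disconnect. The same description yields algorithms for perturbations of rank $k$, for $k$-flips and for complementing on $k$ vertex subsets.
\end{abstract}

\section{Introduction}

A classical way to measure the vulnerability of a network is to ask how small its components can be made by deleting $k$ vertices; see e.g.~\cite{bib-drange}. For fixed $k$, this question can be answered in polynomial time by trying all possibilities. In dense graphs, vertex deletions are usually replaced with operations of bounded rank, such as complementing the edges inside a vertex subset. Even one such operation can be chosen in exponentially many ways, so exhaustive search is no longer available.

We are concerned with the operation that arises in the theory of vertex-minors. Following Campbell et al.~\cite{bib-campbell}, we say that a graph $H$ is a \emph{$k$-perturbation} of a graph $G$ with the same vertex set if some graph with at most $k$ additional vertices contains both $G$ and $H$ as vertex-minors. Bourneuf, Claudet, Kim, McCarty, Sullivan and Thomass\'e~\cite{bib-bourneuf} studied this notion in the setting of quantum networks. There, the additional vertices are ancilla qubits of a graph state from which the graph states of both $G$ and $H$ can be prepared. To identify the highly entangled clusters of a graph state, they introduced the \emph{ancilla integrity} problem: given $G$ and $k$, minimize the number of vertices of the largest component over all $k$-perturbations of $G$.

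They solved this problem in time $O(n^6)$ for $k=1$. They also considered the \emph{rank integrity} problem, where one instead adds a symmetric binary matrix of rank at most $k$ to the adjacency matrix. They showed that rank integrity is W[1]-hard and that it can be solved in time $n^{f(k)}$ for a computable function $f$. The two problems agree only up to a factor of two in $k$, so these results leave the following open.

\begin{problem}
\label{prob-main}
Can ancilla integrity be solved in polynomial time for every fixed $k$?
\end{problem}

Our main result is an affirmative answer.

\begin{theorem}
\label{thm-main}
There is an algorithm that, given an $n$-vertex graph $G$ and an integer $k$, finds in time $2^{O(k^2)}n^{36k+O(1)}$ a $k$-perturbation of $G$ whose largest component has the minimum possible number of vertices.
\end{theorem}

The difficulty specific to Problem~\ref{prob-main} is that one ancilla can be used in two ways. It can add a symmetric matrix of rank one. It can also add a matrix $ab^T+ba^T$, provided that the support of $a$ lies within one of the resulting components (Lemma~\ref{lm-normal}). The price of a modification thus depends on the partition that we are looking for. We deal with this by describing all feasible partitions at once, in a setting that allows such side conditions.

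A \emph{scheme} of dimension $d$ is a triple $(\beta,\Lambda,J)$, where $\beta$ is a symmetric bilinear form on $\FF^d$, $\Lambda\subseteq\FF^d$ and $J\subseteq\{1,\ldots,d\}$. Let $G$ be a graph with vertex set $V$ and adjacency matrix $A$. A partition $\PP$ of $V$ is \emph{admissible} for the scheme if there is a \emph{labelling} $\varphi:V\to\Lambda$ such that
\begin{itemize}
\item[(A1)] $A_{uv}=\beta(\varphi(u),\varphi(v))$ whenever $u$ and $v$ lie in different parts of $\PP$, and
\item[(A2)] for each $j\in J$, at most one part of $\PP$ contains a vertex $v$ with $\varphi(v)_j=1$.
\end{itemize}

We regard the positive integers as \emph{locations}. The partition \emph{given by} a map $\ell:V\to\NN$ consists of its non-empty fibres. A \emph{template} of order $t$ is a partition of $V$ into \emph{atoms}, together with a non-empty list of locations for each atom. Each list must contain either all or none of the locations greater than $t$. The template \emph{generates} the partitions given by the maps that send each atom to a single location from its list. So the choices for different atoms are independent.

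\begin{theorem}
\label{thm-templates}
There is an algorithm that, given an $n$-vertex graph and a scheme of dimension $d$, constructs in time $2^{O(d^2)}n^{11d+O(1)}$ a family of templates of order at most $7d$ that together generate exactly the admissible partitions.
\end{theorem}

The sets of small cut-rank have a description of this kind by the low rank structure theorem of Boja\'nczyk, Pilipczuk, Przybyszewski, Soko\l{}owski and Stamoulis~\cite{bib-bojanczyk}, which Oum and Soko\l{}owski~\cite{bib-oum-sok} generalized to all connectivity functions. Theorem~\ref{thm-templates} passes from cuts to partitions with arbitrarily many parts, and it keeps control of the labels.

Other choices of the scheme give further algorithms. A \emph{rank-$k$ perturbation} of a graph is obtained by adding a symmetric matrix of rank at most $k$ to its adjacency matrix over $\FF$ and ignoring the diagonal. A \emph{$k$-flip} is obtained by partitioning the vertices into at most $k$ classes and complementing the edges inside some classes and between some pairs of classes.

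\begin{corollary}
\label{cor-other}
The minimum size of the largest component can be computed in time $2^{O(k^2)}n^{18k+O(1)}$ over each of the following families: the rank-$k$ perturbations of an $n$-vertex graph, its $k$-flips, and the graphs obtained from it by complementing on at most $k$ vertex subsets.
\end{corollary}

We also prove a matching lower bound, which strengthens the W[1]-hardness result of~\cite{bib-bourneuf}.

\begin{theorem}
\label{thm-lower}
Ancilla integrity is W[1]-hard when parameterized by $k$. Unless the Exponential Time Hypothesis fails, it cannot be solved in time $f(k)n^{o(k)}$ for any computable function $f$. The same holds for rank-$k$ perturbations and for complementing on at most $k$ subsets.
\end{theorem}

As a by-product, the reduction shows that minimum bisection is W[1]-hard for the cut-rank function (Corollary~\ref{cor-bisection}). This gives a negative answer to the question from~\cite{bib-oum-sok} whether minimum bisection is fixed parameter tractable for all connectivity functions.

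We now outline the proof of Theorem~\ref{thm-templates}. As in the work of Gajarsk\'y and Kr\'al'~\cite{bib-gajarsky} on complemented degenerate graphs, we read the unknown modification from the neighborhoods of a few representative vertices. We choose $O(d)$ representatives whose labels remain spanning after any \emph{two} parts are removed. With this choice, the constraint between two vertices is either void or an equality of their locations, unless both vertices are confined to the same two locations. The remaining constraints form a digraph whose adjacency matrix is symmetric up to rank $4d$. Its closed sets are handled by a linear algebraic variant of an argument from~\cite{bib-bojanczyk,bib-oum-sok}.

\section{Preliminaries}
\label{sec-prelim}

Graphs are finite and simple, and all linear algebra is over $\FF$. The input graph is denoted by $G$, its vertex set by $V$, its adjacency matrix by $A$, and $n=|V|$. The \emph{cut-rank} $\rho(X)$ of a set $X\subseteq V$ is the rank of the submatrix $A[X,V\setminus X]$. A matrix indexed by $V$ is \emph{block diagonal} with respect to a partition if its entries vanish on all pairs of vertices from different parts. Every symmetric $n\times n$ matrix of rank at most $s$ can be written as $U\Sigma U^T$, where $U$ is an $n\times s$ matrix and $\Sigma$ is a symmetric $s\times s$ matrix. A set of vertices of a digraph is \emph{closed} if no arc leaves it.

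A \emph{local complementation} at a vertex complements the edges inside its neighborhood. A \emph{vertex-minor} of a graph is obtained by local complementations and vertex deletions; vertices keep their names.

We use Bouchet's algebraic description of vertex-minors. Write the vectors of $(\FF^2)^V$ as pairs $(x,y)$ with $x,y\in\FF^V$, and set
$$\langle(x,y),(x',y')\rangle=x^Ty'+y^Tx'.$$
A subspace $L$ is \emph{Lagrangian} if this form vanishes on $L$ and $\dim L=|V|$; in that case $L^\perp=L$. An example is $L(G)=\{(x,Ax):x\in\FF^V\}$. Two Lagrangian subspaces are \emph{equivalent} if one is obtained from the other by applying an invertible linear map of $\FF^2$ at each vertex. Given a vertex $w$ and a non-zero $\kappa\in\FF^2$, we can keep only the vectors of $L$ whose entry at $w$ is $0$ or $\kappa$, and then delete this entry. The subspaces obtained by repeating this operation are the \emph{minors} of $L$, and they are again Lagrangian.

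\begin{theorem}[Bouchet~\cite{bib-bouchet87,bib-bouchet88}]
\label{thm-bouchet}
Every Lagrangian subspace of $(\FF^2)^V$ is equivalent to $L(H)$ for some graph $H$ with vertex set $V$. A graph $H$ is a vertex-minor of a graph $\widehat G$ if and only if $L(H)$ is equivalent to a minor of $L(\widehat G)$.
\end{theorem}

The graph in the first statement can be found by Gaussian elimination.

\section{Describing admissible partitions}

In this section, we prove Theorem~\ref{thm-templates}. A graph $G$ and a scheme $(\beta,\Lambda,J)$ of dimension $d$ are fixed throughout.

\subsection{Structural results}

The first lemma provides the representatives. Analyzing a greedy construction by random sampling is a method from the theory of fault tolerant spanners~\cite{bib-bodwin,bib-petruschka}.

\begin{lemma}
\label{lm-span}
For every partition $\PP$ of $V$ and every map $\varphi:V\to\FF^d$, there is a set $S\subseteq V$ of at most $7d$ vertices with the following property. If $v\in V$ and $B$ is a union of at most two parts such that $v\notin B$, then $\varphi(v)$ lies in the span of $\varphi(S\setminus B)$.
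\end{lemma}

\begin{proof}
Start with $S=\emptyset$ and process the vertices one by one. Add $v$ to $S$ if the property currently fails for $v$ and some set $B$, and denote one such set by $B_v$. The property holds for a vertex once it has been processed, and it is preserved when $S$ grows.

To bound $|S|$, select each part independently with probability $1/3$. Call a vertex $v\in S$ \emph{good} if its part is selected and no part contained in $B_v$ is selected. This happens with probability at least $4/27$. If $v$ is good, then all earlier good vertices lie outside $B_v$, so their images do not span $\varphi(v)$. Hence, the images of the good vertices are linearly independent. It follows that $4|S|/27\le d$.
\end{proof}

An \emph{anchor} consists of disjoint non-empty sets $S_1,\ldots,S_t\subseteq V$, whose union $S$ has at most $7d$ vertices, and a map $\psi:S\to\Lambda$. We require that for each $j\in J$, at most one of the sets $S_i$ contains a vertex $s$ with $\psi(s)_j=1$. Set $S_i=\emptyset$ for $i>t$. For locations $p$ and $q$, possibly equal, let $O_{pq}$ be the span of $\psi(S\setminus(S_p\cup S_q))$.

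Fix an anchor. A vector $x\in\Lambda$ is a \emph{label of a vertex $v$ at a location $i$} if
\begin{itemize}
\item[(L1)] $\beta(x,\psi(s))=A_{vs}$ for all $s\in S\setminus S_i$, and
\item[(L2)] $x\in O_{pq}$ for all locations $p$ and $q$ different from $i$.
\end{itemize}
Let $I(v)$ be the set of locations at which $v$ has a label. The two conditions are the same for all $i>t$, so $I(v)$ contains either all or none of the locations greater than $t$.

\begin{lemma}
\label{lm-change}
Let $x$ and $x'$ be labels of a vertex $u$ at locations $i$ and $i'$, possibly equal, and let $y$ be a label of a vertex $v$ at a location $j\notin\{i,i'\}$. Then $\beta(x,y)=\beta(x',y)$.
\end{lemma}

\begin{proof}
By (L1), the linear functions $\beta(x,\cdot)$ and $\beta(x',\cdot)$ agree on $O_{ii'}$. By (L2), the vector $y$ belongs to $O_{ii'}$.
\end{proof}

For distinct vertices $u,v$ and distinct locations $i\in I(u)$ and $j\in I(v)$, define
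$$\delta_{uv}(i,j)=A_{uv}+\beta(x,y),$$
where $x$ is a label of $u$ at $i$ and $y$ is a label of $v$ at $j$. By Lemma~\ref{lm-change}, the value does not depend on the choice of the labels. Note that $\delta_{uv}(i,j)=\delta_{vu}(j,i)$.

A \emph{placement} is a map $\ell:V\to\NN$ such that $\ell(v)\in I(v)$ for every vertex $v$, and $\delta_{uv}(\ell(u),\ell(v))=0$ whenever $\ell(u)\ne\ell(v)$.

\begin{lemma}
\label{lm-placement}
A partition of $V$ is admissible if and only if it is given by a placement for some anchor.
\end{lemma}

\begin{proof}
Let $\PP$ be admissible with a labelling $\varphi$, and let $S$ be the set from Lemma~\ref{lm-span}. Number the parts $P_1,P_2,\ldots$ so that exactly the first $t$ of them meet $S$. By (A2), the sets $S_i=S\cap P_i$ for $i\le t$ and the restriction of $\varphi$ to $S$ form an anchor. If $v\in P_i$, then $\varphi(v)$ is a label of $v$ at $i$: the condition (L1) follows from (A1), and (L2) follows from Lemma~\ref{lm-span}. By (A1), the map that sends each $P_i$ to $i$ is a placement.

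Conversely, let $\ell$ be a placement for some anchor, and let $\varphi(v)$ be any label of $v$ at $\ell(v)$. The condition (A1) holds by the definition of a placement. For $j\in J$, choose a location $p$ such that $\psi(s)_j=0$ for all $s\in S\setminus S_p$. If $\ell(v)\ne p$, then $\varphi(v)\in O_{pp}$ by (L2), and so $\varphi(v)_j=0$. This proves (A2).
\end{proof}

We next examine the constraints on placements for a fixed anchor. For $1\le i<j\le t$, let $V_{ij}$ be the set of vertices $v$ with $I(v)=\{i,j\}$. Every vertex $v$ with $|I(v)|=2$ lies in exactly one of these sets.

\begin{lemma}
\label{lm-constant}
If no set $V_{ij}$ contains both of two distinct vertices $u$ and $v$, then $\delta_{uv}$ is constant on its domain.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm-change}, the function $\delta_{uv}$ takes the same value on any two pairs of its domain that agree in one coordinate. Consider pairs $(i,j)$ and $(i',j')$ in the domain. If $i\ne j'$, we pass from one to the other through $(i,j')$. If $i'\ne j$, we pass through $(i',j)$. In the remaining case, $(i',j')=(j,i)$, and both $I(u)$ and $I(v)$ contain $i$ and $j$. By the assumption, one of these two sets, say $I(u)$, contains a third location $p$. We then use the sequence $(i,j)$, $(p,j)$, $(p,i)$, $(j,i)$.
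\end{proof}

Two vertices as in Lemma~\ref{lm-constant} are \emph{tied} if $\delta_{uv}$ attains the value $1$. Let $D$ be the digraph on the union of the sets $V_{ij}$ that has an arc from $u$ to $v$ when $u$ and $v$ are distinct vertices of the same set $V_{ij}$ and $\delta_{uv}(i,j)=1$. Lemma~\ref{lm-constant} shows that a map $\ell$ with $\ell(v)\in I(v)$ for all $v$ is a placement if and only if
\begin{itemize}
\item[(P1)] any two tied vertices have the same location, and
\item[(P2)] the set $X(\ell)=\{v\in V(D):\ell(v)=\min I(v)\}$ is closed in $D$.
\end{itemize}
Let $K$ be the sum of the adjacency matrix of $D$ and its transpose. That is, $K_{uv}=1$ if and only if $D$ contains exactly one of the two arcs between $u$ and $v$.

\begin{lemma}
\label{lm-rank}
The rank of $K$ is at most $4d$.
\end{lemma}

\begin{proof}
The matrix $K$ is block diagonal with blocks $K_{ij}=K[V_{ij},V_{ij}]$. Fix a set $T\subseteq\{1,\ldots,t\}$, and let $V_T$ be the union of those sets $V_{ij}$ for which exactly one of $i$ and $j$ lies in $T$. For $v\in V_T$, write $I(v)=\{i_v,j_v\}$ with $i_v\in T$, and choose labels $x_v$ and $y_v$ of $v$ at $i_v$ and $j_v$, respectively. The matrix $K'$ indexed by $V_T$ with the entries
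$$K'_{uv}=\beta(x_u,y_v)+\beta(y_u,x_v)$$
has rank at most $2d$, and its diagonal is zero.

For $u\ne v$, we have $K'_{uv}=\delta_{uv}(i_u,j_v)+\delta_{uv}(j_u,i_v)$. If $I(u)=I(v)$, this sum equals $K_{uv}$ by the definition of $D$. If $I(u)\ne I(v)$, it is zero by Lemma~\ref{lm-constant}. Hence, $K'=K[V_T,V_T]$, and the ranks of the blocks contained in $V_T$ sum to at most $2d$.

For a uniformly random set $T$, each block is contained in $V_T$ with probability $1/2$. Taking the expectation gives $\frac12\sum_{i<j}\rank K_{ij}\le 2d$.
\end{proof}

It remains to describe the closed sets of $D$. A similar description, in terms of skew matchings instead of rank, appears in~\cite[Section 5]{bib-oum-sok}.

For $Z\subseteq V(D)$, let $Y(Z)$ be the set of vertices $v$ for which there is $z\in Z$ such that $z$ is reachable from $v$ but $v$ is not reachable from $z$. Let $\CC(Z)$ be the family of those strong components of $D-Y(Z)$ that no arc of $D-Y(Z)$ enters. A set \emph{fits} $Z$ if it is obtained from $V(D)\setminus Y(Z)$ by removing some members of $\CC(Z)$.

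\begin{lemma}
\label{lm-closed}
A subset of $V(D)$ is closed if and only if it fits some set $Z\subseteq V(D)$ with $|Z|\le 4d$.
\end{lemma}

\begin{proof}
Every in-neighbor of a vertex of $Y(Z)$ belongs to $Y(Z)$, so $V(D)\setminus Y(Z)$ is closed. Removing members of $\CC(Z)$ keeps it closed.

Conversely, let $X$ be closed and let $Y=V(D)\setminus X$. Every directed path that ends in $Y$ is contained in $Y$. Let $Y_0$ be the union of those strong components of $D[Y]$ that no arc of $D[Y]$ leaves. By Lemma~\ref{lm-rank}, there is a set $Z\subseteq Y_0$ of at most $4d$ vertices whose columns in $K$ span all columns indexed by $Y_0$.

We claim that $Y(Z)=Y\setminus Y_0$. A vertex of $Y(Z)$ lies in $Y$ and reaches another strong component inside $D[Y]$, so it is not in $Y_0$. Now let $v\in Y\setminus Y_0$. Take a path from $v$ to $Y_0$, and let $wz'$ be its first arc that ends in $Y_0$. Then $w\in Y\setminus Y_0$, and there is no arc from $Y_0$ to $w$. In particular, $K_{wz'}=1$, and hence $K_{wz}=1$ for some $z\in Z$. The arc between $w$ and $z$ must be directed towards $z$. Thus $z$ is reachable from $v$, while $v$ is not reachable from $z$. This proves the claim.

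The vertex set of $D-Y(Z)$ is therefore $X\cup Y_0$. No arc enters a strong component of $D[Y_0]$ from $X$ or from another strong component of $D[Y_0]$. So all these components belong to $\CC(Z)$, and $X$ fits $Z$.
\end{proof}

\subsection{Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm-templates}.]
The algorithm considers all anchors; there are $2^{O(d^2)}n^{7d}$ of them. For each anchor, it computes the sets $I(v)$, the tied pairs and the digraph $D$. This takes time $2^{O(d)}n^{O(1)}$, since all locations greater than $t$ behave in the same way. Then, for every set $Z\subseteq V(D)$ with $|Z|\le 4d$, it builds a template as follows.
\begin{enumerate}
\item A vertex $v\in Y(Z)$ gets the list $\{\max I(v)\}$. A vertex $v\in V(D)\setminus Y(Z)$ that is in no member of $\CC(Z)$ gets the list $\{\min I(v)\}$. Every other vertex $v$ gets the list $I(v)$.
\item The atoms are the classes of the finest equivalence relation on $V$ in which any two tied vertices, and any two vertices of the same member of $\CC(Z)$, are equivalent.
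\item The list of an atom is the intersection of the lists of its vertices. If none of these intersections is empty, the template is output.
\end{enumerate}
The template has order $t\le 7d$. Each member of $\CC(Z)$ is contained in a single set $V_{ij}$. Hence, a map $\ell$ sends each atom to one location from its list if and only if $\ell(v)\in I(v)$ for all $v$, the condition (P1) holds, and $X(\ell)$ fits $Z$. By Lemma~\ref{lm-closed}, the templates built for an anchor generate exactly the partitions given by its placements. Lemma~\ref{lm-placement} now yields the correctness of the algorithm. The running time is $2^{O(d^2)}n^{7d+4d+O(1)}$.
\end{proof}

\begin{corollary}
\label{cor-optimize}
An admissible partition whose largest part is as small as possible, together with its labelling, can be found in time $2^{O(d^2)}n^{18d+O(1)}$, provided that an admissible partition exists.
\end{corollary}

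\begin{proof}
We optimize over each template from Theorem~\ref{thm-templates} separately. Let $t\le 7d$ be its order. Every atom whose list contains the locations greater than $t$ is sent to such a location of its own, which cannot increase the size of the largest part. The remaining atoms must be distributed among the locations $1,\ldots,t$. We process them one by one and maintain the set of vectors in $\{0,\ldots,n\}^t$ that can occur as the numbers of vertices at these locations, with one distribution for each vector. This takes time $(n+1)^t(nd)^{O(1)}$. A labelling of the best partition is obtained from its anchor as in the proof of Lemma~\ref{lm-placement}.
\end{proof}

\section{Ancilla integrity}

We now express perturbations in terms of schemes, and we prove Theorems~\ref{thm-main} and~\ref{thm-lower}. The relation between $k$-perturbations and matrices of small rank is known up to a factor of two~\cite{bib-bourneuf,bib-campbell}. We need an exact version, and we start with a routine consequence of Theorem~\ref{thm-bouchet}.

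\begin{lemma}
\label{lm-distance}
A graph $H$ with vertex set $V$ is a $k$-perturbation of $G$ if and only if $L(H)$ is equivalent to a subspace $L'$ with $\dim(L(G)\cap L')\ge n-k$.
\end{lemma}

\begin{proof}
Suppose that a graph $\widehat G$ with $m\le k$ additional vertices contains $G$ and $H$ as vertex-minors. The vectors of $L(\widehat G)$ that vanish on the additional vertices form a subspace of dimension at least $(n+m)-2m\ge n-k$. Its restriction to $V$ is contained in every minor of $L(\widehat G)$ on $V$. Two such minors are equivalent to $L(G)$ and $L(H)$, respectively. Applying to both the equivalence that takes the first one to $L(G)$ produces $L'$.

Conversely, let $L_0=L(G)\cap L'$ have dimension $n-m$ with $m\le k$. Extend a basis of $L_0$ by vectors $e_1,\ldots,e_m$ to a basis of $L(G)$, and by $f_1,\ldots,f_m$ to a basis of $L'$. A combination of the vectors $e_i$ that is orthogonal to all $f_j$ lies in $L'^\perp=L'$, and so it is zero. Hence, we can choose the vectors so that $\langle e_i,f_j\rangle=1$ exactly when $i=j$.

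Add new vertices $w_1,\ldots,w_m$. Let $\xi_i$ and $\zeta_i$ be the vectors with the entries $(1,0)$ and $(0,1)$ at $w_i$, respectively, and zero entries elsewhere. The space $L_0$ and the vectors $e_i+\xi_i$ and $f_i+\zeta_i$ span a Lagrangian subspace $\widehat L$. Taking $\kappa=(1,0)$ at all new vertices gives the minor $L(G)$ of $\widehat L$, and taking $\kappa=(0,1)$ gives the minor $L'$. By Theorem~\ref{thm-bouchet}, $\widehat L$ is equivalent to $L(\widehat G)$ for a graph $\widehat G$. Since equivalent subspaces have equivalent minors, both $G$ and $H$ are vertex-minors of $\widehat G$.
\end{proof}

\begin{lemma}
\label{lm-normal}
The following are equivalent for a partition $\PP$ of $V$.
\begin{itemize}
\item[(a)] Some $k$-perturbation of $G$ has no edges between different parts of $\PP$.
\item[(b)] There are integers $r,s\ge0$ with $r+s\le k$, a symmetric matrix $C$ of rank at most $s$, and vectors $a_1,\ldots,a_r,b_1,\ldots,b_r\in\FF^V$ such that the support of each $a_j$ is contained in a single part and the matrix
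\begin{equation}
\label{eq-normal}
A+C+\sum_{j=1}^r\left(a_jb_j^T+b_ja_j^T\right)
\end{equation}
is block diagonal with respect to $\PP$.
\end{itemize}
Given the objects in (b), a perturbation as in (a) can be found in polynomial time.
\end{lemma}

\begin{proof}
Say that a subspace of $\FF^V$ or of $(\FF^2)^V$ \emph{splits} if it is a direct sum of subspaces supported on the individual parts of $\PP$. If $H$ has no edges between different parts, then every subspace equivalent to $L(H)$ splits. Conversely, if a Lagrangian subspace splits, then a comparison of dimensions shows that each summand is Lagrangian on its part. Applying Theorem~\ref{thm-bouchet} to the summands, we find that the subspace is equivalent to $L(H)$ for a graph $H$ with no edges between different parts. By Lemma~\ref{lm-distance}, the statement (a) thus holds if and only if some Lagrangian subspace $L'$ splits and satisfies $\dim(L(G)\cap L')\ge n-k$.

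For a subspace $W\subseteq\FF^V$ and a symmetric matrix $B$, the subspace
$$L(W,B)=\{(x,Bx+y):x\in W,\ y\in W^\perp\}$$
is Lagrangian. Every Lagrangian subspace $L'$ has this form. Indeed, let $W$ consist of the first entries of the pairs in $L'$. The vectors $y$ with $(0,y)\in L'$ lie in $W^\perp$, and they fill it by a comparison of dimensions. For $(x,y),(x',y')\in L'$, the value $x^Ty'=y^Tx'$ depends only on $x$ and $x'$. It defines a symmetric bilinear form on $W$, and we let $B$ be the matrix of any symmetric extension of this form. Using this construction on each part, we see that the Lagrangian subspaces that split are exactly the spaces $L(W,B)$ where $W$ splits and $B$ is block diagonal.

Let $M=A+B$. The space $L(G)\cap L(W,B)$ is isomorphic to the space $\{x\in W:Mx\in W^\perp\}$. Hence,
\begin{equation}
\label{eq-codim}
n-\dim\bigl(L(G)\cap L(W,B)\bigr)=(n-\dim W)+\rank(M|_W),
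\end{equation}
where $M|_W$ is the restriction to $W$ of the bilinear form with the matrix $M$.

Assume (b). Let $B$ be the matrix~\eqref{eq-normal}, and let $W$ consist of the vectors orthogonal to $a_1,\ldots,a_r$. Then $W$ splits, its codimension is at most $r$, and $M|_W=C|_W$. So (a) follows from~\eqref{eq-codim}, and the construction can be carried out in polynomial time.

Assume (a). Choose $W$ that splits and a block diagonal $B$ such that $r=n-\dim W$ and $s=\rank(M|_W)$ satisfy $r+s\le k$. The space $W^\perp$ also splits, so it has a basis $a_1,\ldots,a_r$ with each vector supported in a single part. Let $N$ be the matrix with these columns, and choose an $n\times r$ matrix $R$ such that $N^TR$ is the identity. Then $\Pi=\mathrm{Id}+RN^T$ is a projection onto $W$, and so $C=\Pi^TM\Pi$ is a symmetric matrix of rank $s$. We have
$$M+C=NR^TM+MRN^T+N(R^TMR)N^T.$$
Write the symmetric matrix $R^TMR$ as $T+T^T+\Delta$ with $\Delta$ diagonal, and let $b_1,\ldots,b_r$ be the columns of $MR+NT$. The last identity then states that the matrix~\eqref{eq-normal} equals $B+N\Delta N^T$. This matrix is block diagonal, since each $a_ja_j^T$ is.
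\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}.]
For integers $r,s\ge0$ with $r+s\le k$ and a symmetric $s\times s$ matrix $\Sigma$, define a scheme of dimension $d=2r+s\le2k$ as follows. Write the vectors of $\FF^d$ as triples $(a,b,c)\in\FF^r\times\FF^r\times\FF^s$, and set
$$\beta\bigl((a,b,c),(a',b',c')\bigr)=a^Tb'+b^Ta'+c^T\Sigma c',\qquad \Lambda=\FF^d,\qquad J=\{1,\ldots,r\}.$$
Writing $C=U\Sigma U^T$, we see that a partition satisfies the statement (b) of Lemma~\ref{lm-normal} if and only if it is admissible for one of these schemes. The label of a vertex $v$ consists of the entries of the vectors $a_j$ and $b_j$ at $v$ and the row of $U$ indexed by $v$.

There are $2^{O(k^2)}$ such schemes. We apply Corollary~\ref{cor-optimize} to each of them and keep the best partition $\PP$. The partition into the components of any $k$-perturbation is admissible for one of the schemes, so the largest part of $\PP$ is no larger than the optimum. Lemma~\ref{lm-normal} turns the labelling of $\PP$ into a $k$-perturbation whose components are contained in the parts of $\PP$. This perturbation is optimal.
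\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-other}.]
We argue in the same way, with $d=k$ and $J=\emptyset$. For rank-$k$ perturbations, we take $\Lambda=\FF^k$ and try all symmetric forms $\beta$; if the added matrix is required to have zero diagonal, we try only the alternating forms. For $k$-flips, we try all symmetric forms and let $\Lambda$ consist of the $k$ unit vectors. For complementing on $k$ subsets, we take $\Lambda=\FF^k$ and the standard inner product. In each case, the permitted modifications are exactly those that add $\beta(\varphi(u),\varphi(v))$ to $A_{uv}$ for all $u\ne v$, for one of the forms $\beta$ and some map $\varphi:V\to\Lambda$.
\end{proof}

We turn to the lower bound. The $k$-clique problem is W[1]-hard, and under the Exponential Time Hypothesis it has no algorithm running in time $f(k)N^{o(k)}$ on $N$-vertex graphs~\cite{bib-chen}.

\begin{proof}[Proof of Theorem~\ref{thm-lower}.]
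Let $\Gamma$ be an $N$-vertex graph, let $k\ge1$, and set $m=k(k+1)$. Form a multigraph $\Gamma^*$ from the complete graph on $V(\Gamma)\cup\{z\}$, where $z$ is a new vertex, by doubling the edges of $\Gamma$. Let $V$ be the edge set of $\Gamma^*$. Let $G$ be the graph on $V$ in which each edge $uv$ with $u,v\ne z$ is adjacent to $zu$ and $zv$, and there are no other adjacencies. Then $n=O(N^2)$. We may assume that $n\ge3m$, since otherwise $N$ is bounded in terms of $k$.

Let $\mathrm{rk}$ be the rank function of the cycle matroid of $\Gamma^*$, and let $T$ be the set of the $N$ edges at $z$. The matroid is represented by the identity matrix on $T$ extended by the columns of $A[T,V\setminus T]$. So
$$\mathrm{rk}(X)=|X\cap T|+\rank A[T\setminus X,X\setminus T]$$
for every $X\subseteq V$. Adding the same identity for $V\setminus X$ gives the standard formula $\mathrm{rk}(X)+\mathrm{rk}(V\setminus X)=N+\rho(X)$. Any two vertices of $\Gamma^*$ are adjacent, so one of $X$ and $V\setminus X$ forms a connected spanning subgraph and has rank $N$. Therefore,
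\begin{equation}
\label{eq-min}
\rho(X)=\min\{\mathrm{rk}(X),\mathrm{rk}(V\setminus X)\}.
\end{equation}
A connected set of edges of rank $q$ has at most $q(q+1)$ elements. Hence, a set of rank at most $k$ has at most $m$ elements, with equality exactly when it consists of the doubled edges of a $(k+1)$-clique of $\Gamma$.

We claim that the following statements are equivalent.
\begin{enumerate}
\item[(i)] The graph $\Gamma$ has a clique with $k+1$ vertices.
\item[(ii)] There is a set $X\subseteq V$ with $\rho(X)\le k$ and $m\le|X|\le n-m$.
\item[(iii)] Complementing $G$ on at most $k$ subsets can make all components have at most $n-m$ vertices.
\item[(iv)] The same can be achieved by a rank-$k$ perturbation.
\item[(v)] The same can be achieved by a $k$-perturbation.
\end{enumerate}
The statements (i) and (ii) are equivalent by~\eqref{eq-min}. If (ii) holds, write $A[X,V\setminus X]$ as a sum of at most $k$ matrices $p_iq_i^T$. Complementing on the union of the supports of $p_i$ and $q_i$ for each $i$ removes all edges between $X$ and $V\setminus X$, which gives (iii). Clearly, (iii) implies (iv), and (iv) implies (v) by Lemma~\ref{lm-normal} with $r=0$.

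Finally, assume (v). If some component has at least $m$ vertices, let $X$ be its vertex set. Otherwise, let $X$ be a union of components with $m\le|X|<2m$. In both cases, $m\le|X|\le n-m$. Apply Lemma~\ref{lm-normal} to the partition $\{X,V\setminus X\}$. Each vector $a_j$ vanishes on one of the two parts, so the submatrix of $a_jb_j^T+b_ja_j^T$ with rows in $X$ and columns in $V\setminus X$ has rank at most one. It follows that $\rho(X)\le r+s\le k$, and (ii) holds.

The reduction takes polynomial time and changes the parameter by one, so the theorem follows.
\end{proof}

\begin{corollary}
\label{cor-bisection}
Deciding whether an $n$-vertex graph has a set of $\lfloor n/2\rfloor$ vertices with cut-rank at most $k$ is W[1]-hard when parameterized by $k$.
\end{corollary}

\begin{proof}
Add $n-2m$ isolated vertices to the graph $G$ from the previous proof; they do not affect the cut-rank. The new graph has $2(n-m)$ vertices. The intersections of its $(n-m)$-element vertex sets with $V$ are exactly the sets $X\subseteq V$ with $m\le|X|\le n-m$. The corollary now follows from the equivalence of (i) and (ii).
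\end{proof}

\section{Conclusion}

Under the Exponential Time Hypothesis, Theorems~\ref{thm-main} and~\ref{thm-lower} determine the exponent of ancilla integrity up to a constant factor. We have not tried to optimize this factor. For $k$-flips, we have proved only the upper bound. Our reduction does not cover them, since removing a cut of rank $k$ can require many more than $k$ classes.

The instances in the proof of Theorem~\ref{thm-lower} are hard only if the size of the largest component must be computed almost exactly, because the optimum always lies between $n-k(k+1)$ and $n$. This leaves room for a faster approximation algorithm.

\begin{problem}
Can ancilla integrity be approximated within a factor of $1+\varepsilon$, using at most $k$ ancillas, in time $f(k,\varepsilon)n^{O(1)}$?
\end{problem}

\end{document}
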